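# Scale Invariance Fixes the Survival Exponent for a Boundary Active Site

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusing particles that reproduce on a boundary site holding at most $N$ of them, with return times distributed as $t^{-1-\beta}$. Simulations have suggested that the critical survival exponent $\delta$ varies with $N$, the particle lifetime and the diffusion constant. We show that such a variation is incompatible with scale invariance. If the critical process has a scaling limit, with exponents left unspecified, then either $\delta=\beta(1-\beta)/(1+\beta)$, or the limit is a free branching process and $\delta=\beta/2$. For normal diffusion and every finite $N$, the only pure power law allowed is $t^{-1/6}$. The derivation is nonperturbative and uses no microscopic duality. The existence of the scaling limit is assumed.

---

Critical exponents at a transition into an absorbing state are expected to be insensitive to microscopic rules. One apparent exception concerns particles that diffuse on a half-line and reproduce only at its end, a problem introduced by Deloubrière and van Wijland [1] and by Barato and Hinrichsen (BH) [2]. At criticality the survival probability decays as $t^{-\delta}$. The value $\delta=1/6$ was conjectured in Ref. [3], by a heuristic argument that rests on the time-reversal symmetry of the field theory [1,4]. Burov and Kessler (BK) [5] then allowed up to $N$ particles on the boundary. They obtained $\delta=1/4$ for $N=\infty$ and measured $\delta=0.160$, $0.171$, $0.180$ and $0.192$ for $N=1,\dots,4$. They also found a continuous dependence on the lifetime and the diffusion constant, and concluded that the transition is not universal.

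The field theory does not settle the matter, since it has the symmetry built in and the microscopic model does not. The closest rigorous result is Hutchcroft's [6]: in critical unoriented long-range percolation on the line, with $1/3<\beta<1$, the cluster size has tail $n^{-(1-\beta)/(1+\beta)}$. There, however, the forward and backward clusters of a site coincide. In this letter we derive the required exponent symmetry from scale invariance, for every finite $N$. We use the Möbius covariance of a power-law kernel, familiar from the long-range Ising model [7]. The new step is to combine it with the concavity caused by the occupancy restriction.

We take the following version of the BK model. Time is divided into slots whose length is the lifetime $\Delta$. Of the particles reaching the boundary in a slot, at most $N<\infty$ are admitted and the rest die. An admitted particle has $k$ offspring with probability $(1-p)p^k$. These return after independent delays $t\ge1$ with distribution $\psi(t)\sim\psi_\infty t^{-1-\beta}$, where $0<\beta<1$. Normal diffusion has $\beta=1/2$. The lifetime and the diffusion constant $D$ enter only through $\psi$, which is otherwise arbitrary. For $N=1$ this is the single-site model of BH.

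A geometric number is a Poisson number with mean $\lambda E$, where $\lambda=p/(1-p)$ and the weight $E$ is exponential with mean one. Let $W_t$ be the total weight admitted in slot $t$. Given the past, the number of arrivals in slot $t$ is Poisson with mean

$$\xi_t+\sum_{s<t}W_sJ(t-s),\qquad J=\lambda\psi, \tag{1}$$

where $\xi\ge0$ is an optional external influx.

Start from one particle on the boundary, with $\xi=0$. Let $P_S(t)$ be the probability that some particle returns after time $t$, and put

$$\tau(t)=\langle W_t\rangle,\quad \chi(r)=\sum_{t\le r}\tau(t),\quad Z=\sum_tW_t,\quad u(y)=1-\langle e^{-yZ}\rangle .$$

The function $Mu(1/M)$ increases from $0$ to $\langle Z\rangle$. We can therefore define a cluster size $M_r$ and an influx $I_r$, both belonging to the time scale $r$, by

$$M_r\,u(1/M_r)=\tfrac12\chi(r),\qquad I_r=\frac{M_r}{r\chi(r)} . \tag{2}$$

For integrable $f\ge0$ of bounded support, start from the empty system and let $\xi_t$ be $I_r$ times the average of $f$ over $[t/r,(t+1)/r]$. The rescaled activity is the random measure $X_r^f=M_r^{-1}\sum_tW_t\,\delta_{t/r}$. We write $X(g)=\int g\,dX$ for $g\ge0$.

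Our scaling hypothesis for the critical point has three parts.

**(S1)** $\chi(r)$ and $M_r$ are regularly varying (powers up to slowly varying factors), with exponents $\gamma$ and $a$ respectively, and $0<\gamma<a$.

**(S2)** For each step function $f$, $X_r^f$ converges in law to a random measure $X^f$, and the mean masses of intervals converge as well.

**(S3)** The mean response $R(f,g)=\langle X^f(g)\rangle$ satisfies, for step functions $f$ and $g$,

$$\lim_{\epsilon\to0}\frac{R(\epsilon f,g)}{\epsilon}=H(f,g):=\iint_{s<t}f(s)G(t-s)g(t)\,ds\,dt,\qquad G(t)=\gamma t^{\gamma-1}.$$

By (S1), $H$ is the limit of the linear response of the discrete model, so (S3) says that linear response commutes with the scaling limit. The inequality $\gamma<a$ says that large clusters are rare. We assume neither hyperscaling nor any symmetry, and $a$ and $\gamma$ are allowed to depend on $N$ and $\psi$.

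**Theorem.** *Under (S1)–(S3), $\chi(r)\asymp r^\beta$ and $P_S(t)=t^{-\delta+o(1)}$, and one of the following holds:*

$$\text{(I)}\quad a=\frac{1+\beta}{2},\quad\delta=\frac{\beta(1-\beta)}{1+\beta};\qquad\qquad\text{(II)}\quad a=2\beta,\quad\delta=\frac\beta2 .$$

*In case (II) with $\beta\neq1/3$ the limit is a free branching process: $X^{f+f'}$ has the law of the sum of independent copies of $X^f$ and $X^{f'}$. Only (II) is possible for $\beta<1/3$, and only (I) for $\beta>1/2$. For $\beta=1/2$, case (II) requires $t^{1/4}P_S(t)\to\infty$. Hence a pure power law $P_S(t)\asymp t^{-\delta}$ has $\delta=1/6$, for every finite $N$, $\Delta$ and $D$.*

Here $\asymp$ means that the ratio is bounded above and below by positive constants. In what follows $C$ and $C'$ denote positive constants that may change from line to line.

We begin the proof with three properties of the discrete model. They hold for any nonnegative kernel $J(s,t)$ in Eq. (1).

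(a) *The activity increases with $\xi$ and $J$.* Attach to each slot $N$ weights and a unit-rate Poisson process, and read off the number of arrivals at the parameter (1). This couples all choices of $\xi$ and $J$ monotonically.

(b) *Let $Q$ be a nondecreasing function of finitely many $W_t$ whose second partial derivatives are all nonpositive, such as $X(g)$ or $1-e^{-X(g)}$. Then $\langle Q\rangle$ has the same two properties as a function of $\xi$.* In particular it is concave along rays $\kappa\xi$. This is a form of the submodularity known for influence spreading [8].

To prove it, average over the slots one at a time, starting from the last. Regard the result at each stage as a function of $\xi$ and the earlier $W$'s. Let $U(j)$ be its average when $j$ particles arrive in the current slot. Each admitted particle adds an independent weight, and those beyond the $N$th add nothing. So $U$ is nondecreasing and concave in $j$, and its derivatives in the other variables are nonincreasing in $j$. For Poisson $j$ of mean $x$ we have $\partial_x\langle U(j)\rangle=\langle U(j+1)-U(j)\rangle$. Thus $\langle U\rangle$ has both properties jointly in $x$ and the other variables. Substituting the linear form (1) for $x$ preserves them.

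(c) *The process with influx $\xi+\xi'$ is dominated by the sum of independent processes with influxes $\xi$ and $\xi'$.* Suppose inductively that its arrivals are a subset of theirs. Since $\min(N,j+j')\le\min(N,j)+\min(N,j')$, each particle it admits can be assigned the weight and offspring of a distinct particle admitted by one of them. This continues the induction.

By (a) and (b), an extra arrival has its largest effect in the empty system, where the effect is given by $\tau$. On a fixed bounded window we therefore have, uniformly in $r$,

$$\langle W_t\rangle\le C\|f\|_\infty\frac{M_r}{r},\qquad \big\langle|X_r^f(g)-X_r^{f'}(g)|\big\rangle\le C\|g\|_\infty\|f-f'\|_1 . \tag{3}$$

The second bound holds in the coupling (a), by comparison with $\max(f,f')$. It extends (S2) and (S3) to all integrable $f$. We also have $R\le H$, and the loss $L=H-R$ is nondecreasing in $f$ and convex along rays.

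Next we relate the survival probability to the cluster size. Let $\bar J(j)=\sum_{i>j}J(i)$. Survival beyond $t$ requires, for each $0\le m<t$, an offspring born by time $m$ that returns after $m$. Given the activity up to $m$, the number of these is Poisson with mean $\sum_{s\le m}W_s\bar J(m-s)$. Averaging over $m$ and using Jensen's inequality gives $P_S(t)\le u(Ct^{-\beta})$, because $t^{-1}\sum_{j<t}\bar J(j)\le Ct^{-\beta}$.

Conversely, let $Z'$ be the total activity when all delays longer than $t$ are discarded, and put $y=\bar J(t)$. Such a delay occurs with probability $q=1-\langle e^{-yZ'}\rangle\le P_S(t)$, and otherwise $Z=Z'$. Hence $u(y)\le2q$. Since $u$ is concave,

$$P_S(t)\asymp u(t^{-\beta}). \tag{4}$$

With Eq. (2) and (S1), this gives $\delta=\beta(1-\gamma/a)$.

We need two further consequences of Eq. (2). Write $\omega(x)=x-1+e^{-x}\le\min(x,x^2/2)$, and let $Z_r=\sum_{t\le r}W_t$. By (b), the conditional mean of $Z_r$ is Lipschitz in $W_t$ with constant $1+\lambda\chi(r)$. The conditional second moment of $W_t$ is at most $N+1$ times its conditional mean. Summing martingale variances gives $\langle Z_r^2\rangle\le C\chi(r)^3$. Equation (2) gives $\chi(r)/(2M_r)\le\langle\omega(Z_r/M_r)\rangle\le\langle Z_r^2\rangle/(2M_r^2)$, so

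$$a\le2\gamma . \tag{5}$$

For the second consequence, fix from now on $f_0=1_{[0,1]}$ and $g_0=1_{[2,3]}$, and let $S=X^{\epsilon f_0}([0,2])$. Property (b) gives $1-\langle e^{-S}\rangle\le\lim\epsilon rI_ru(1/M_r)=\epsilon/2$. By (S3), $\epsilon\le\langle S\rangle\le2\epsilon$ for small $\epsilon$. For such $\epsilon$, therefore,

$$\langle\omega(S)\rangle\ge\epsilon/2,\qquad \langle S\,1_{\{S>1/4\}}\rangle\ge\epsilon/4 . \tag{6}$$

We now identify the structure of the limit. Put $a'=1+\gamma-a<1$, so that $I_r$ has exponent $-a'$. Comparing scales $r$ and $dr$ shows that, for an increasing affine map $\phi$ of slope $d$,

$$B\mapsto d^{-a}X^f(\phi B)\quad\text{has the law of}\quad X^{d^{a'}f\circ\phi}. \tag{7}$$

In scaled units the kernel is asymptotically $K_rt^{-1-\beta}$, with $K_r=\lambda\psi_\infty\chi(r)r^{-\beta}$. Call a fixed time a *cut*. By Eq. (3), for bounded $f$, scaled delays shorter than $\zeta$ carry across a cut an influx of mean $L^1$ norm at most $CK_r\zeta^{1-\beta}$. Taking $\zeta=3$ gives $R(f_0,g_0)\le C\liminf K_r$. Since $R(f_0,g_0)>0$ by (S3), $K_r$ is bounded below.

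To bound $K_r$ above, let $q(\epsilon)$ be the probability that $X^{\epsilon f_0}([0,1])>0$. Concavity gives $q(\epsilon)\ge C\min(1,\epsilon)$. Divide $[0,1]$ into $n$ equal blocks and delete the links between them. Property (a) and Eq. (7) give

$$1-q(\epsilon)\le[1-q(\epsilon n^{-a'})]^n ,$$

which tends to zero as $n\to\infty$ because $a'<1$. So $q(\epsilon)=1$. If $K_r\to\infty$ along a subsequence, the influx on $[2,3]$ would exceed $1$ with probability tending to one. Then $R(\epsilon f_0,g_0)\ge R(g_0,g_0)>0$ for all $\epsilon>0$, contradicting $R\le H$.

Thus $\chi(r)\asymp r^\beta$ and $\gamma=\beta$. We pass to a subsequence along which $K_r\to K\in(0,\infty)$, and put $k(t)=Kt^{-1-\beta}$.

Divide a bounded window into finitely many blocks, and take a bounded source $f$. Given weights $w(s,t)$, define a *weighted system* recursively, by running the limit process on each block with influx

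$$f(t)+\int_{\text{earlier blocks}}w(s,t)\,k(t-s)\,X(ds). \tag{8}$$

Suppose that $w\le1$ is constant on each pair of blocks. Then this system is the limit of the discrete model with $J$ multiplied by $w$ between blocks. Indeed, the influx from delays longer than $\zeta$ depends continuously in $L^1$ on the earlier activity, while shorter delays contribute $O(\zeta^{1-\beta})$. Equation (3) then gives convergence block by block. The means converge too, because the unweighted process dominates and is uniformly integrable by (S2).

In particular, $w=1$ reproduces $X^f$, which is the Markov property of the limit. These weighted systems also inherit (a) and (b). The derivative of a discrete mean with respect to $J(s,t)$ is at most $\langle W_s\rangle$ times the effect of an arrival at $t$ in the empty system. Hence, for two such weights $w'\le w$, the mean responses satisfy

$$0\le R_w(f,g)-R_{w'}(f,g)\le C\|f\|_\infty\|g\|_\infty\iint(w-w')\,k(t-s)\,ds\,dt . \tag{9}$$

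We will use one identity. For $s_0<m<t_0$,

$$\int_{s_0}^m\!ds\int_m^{t_0}\!dt\;G(s-s_0)\,k(t-s)\,G(t_0-t)=\frac{K}{K_0}\,G(t_0-s_0),\qquad K_0=\frac{\sin\pi\beta}{\pi}. \tag{10}$$

To check it, take Laplace transforms in $m-s_0$ and $t_0-m$, with variables $x$ and $z$. The factor $G(t_0-s_0)$ becomes $\Gamma(1+\beta)(z^{-\beta}-x^{-\beta})/(x-z)$. The left side becomes the same expression multiplied by $K\Gamma(1+\beta)\Gamma(1-\beta)/\beta=K/K_0$. The left side is the response with the two sides of the cut coupled linearly, as in the Simon inequality [9]. So $K=K_0$ will mean that nothing is lost to saturation.

We come to the central step. Write

$$h=\tfrac12(1+\beta),\qquad a=h+\theta,\qquad a'=h-\theta .$$

We claim that $\theta\ne0$ forces $K=K_0$. The idea is to compute one response in two ways. Möbius covariance says that tilting the kernel by $c(t)/c(s)$ acts linearly on it. Concavity says that the action is not linear if there is any saturation.

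Assume $\theta\neq0$, and let $\phi(t)=t/(1-\eta t)$ on $[0,3]$, with $|\eta|$ small and $\eta\theta>0$. This map satisfies

$$(\phi(t)-\phi(s))^2=\phi'(s)\phi'(t)(t-s)^2 . \tag{11}$$

Divide $[0,3]$ into blocks of length $1/n$. Let $\phi_n$ be the piecewise affine interpolation of $\phi$, let $d(t)$ be its slope, and put $c=d^{-\theta}$. Then $c$ is nonincreasing and lies between $c_*=(1-3\eta)^{2\theta}$ and $1$. Let $T(c)$ be the mean of $X(g_0/c)$ in the system with source $\epsilon cf_0$ and weights $c(t)/c(s)$. Write $H_0=H(f_0,g_0)$.

For the first computation, run the unweighted limit process on $\phi([0,3])$. Choose its source $f$ and test function $g$ by $f\circ\phi_n=\epsilon d^{-h}f_0$ and $g\circ\phi_n=d^{-h}g_0$. Pull it back block by block with Eq. (7). The result is a weighted system on $[0,3]$ with source $\epsilon cf_0$, test function $g_0/c$, and weights

$$w(s,t)=d(t)^{a'}d(s)^{a}\,\frac{k(\phi_n(t)-\phi_n(s))}{k(t-s)}=\frac{c(t)}{c(s)}\left[\frac{d(s)d(t)(t-s)^2}{(\phi_n(t)-\phi_n(s))^2}\right]^{h}.$$

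Since $d=\phi'\,(1+O(1/n))$, Eq. (11) shows that the bracket is $1+O(1/n)$, uniformly in $s$ and $t$. By monotonicity we may lower $w$ to $(1-C/n)\,c(t)/c(s)$. The integral of $k$ over pairs of distinct blocks is $O(n^\beta)$, so Eq. (9) gives

$$R(f,g)\ge T(c)-C\epsilon n^{\beta-1}.$$

On the other hand $R(f,g)\le H(f,g)$, and a change of variables gives

$$H(f,g)=\epsilon\iint f_0(s)g_0(t)\,[d(s)d(t)]^{1-h}\,G(\phi_n(t)-\phi_n(s))\,ds\,dt .$$

By Eq. (11) and $1-h=(1-\beta)/2$, this tends to $\epsilon H_0$. Therefore

$$\limsup_{n\to\infty}T(c)\le\epsilon H_0 . \tag{12}$$

For the second computation, start from $T(1)=R(\epsilon f_0,g_0)$ and build up $c$ one cut at a time. At the cut $m_i=i/n$, $0\le i<3n$, multiply the current profile to its right by the jump ratio $\kappa_i\le1$ of $c$, taking $c=1$ to the left of $0$. This multiplies all influx into the region beyond the cut by $\kappa_i$, and divides the test function there by $\kappa_i$. By concavity along rays, no such step decreases $T$.

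For $1\le m_i\le2$ we can estimate the gain. Let $F_i(\kappa)$ be the response just before step $i$, with the links across $m_i$ multiplied by $\kappa$. This function is concave and vanishes at $0$. For large $n$ we have $\kappa_i\ge1/2$, so the gain is

$$\frac{F_i(\kappa_i)}{\kappa_i}-F_i(1)\ge(1-\kappa_i)\left[2F_i(\tfrac12)-F_i(1)\right].$$

Let $F^\epsilon_m(\kappa)$ be the corresponding response with no tilt at all and a single cut at $m$. The earlier steps also cannot decrease the response when the links across $m_i$ are halved, so $F_i(\frac12)\ge F^\epsilon_{m_i}(\frac12)$. Monotonicity gives $F_i(1)\le\epsilon H_0/c_*$. Moreover,

$$1-\kappa_i=\frac{2\eta\theta}{n(1-\eta m_i)}+O(n^{-2}),$$

and $F^\epsilon_m(\frac12)$ is continuous in $m$ by Eq. (9). Adding the gains and using Eq. (12), we obtain

$$\epsilon H_0\ge R(\epsilon f_0,g_0)+\int_1^2\frac{2\eta\theta}{1-\eta m}\left[2F^\epsilon_m(\tfrac12)-\frac{\epsilon H_0}{c_*}\right]dm . \tag{13}$$

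As $\epsilon\downarrow0$, the ratio $F^\epsilon_m(\kappa)/\epsilon$ increases to a concave function $\Lambda_m(\kappa)$ with $\Lambda_m(0)=0$ and $\Lambda_m(1)=H_0$. Divide Eq. (13) by $\epsilon$ and let $\epsilon\to0$. The terms outside the integral cancel by (S3). Now divide by $2\eta\theta>0$ and let $\eta\to0$. This gives

$$\int_1^2\left[2\Lambda_m(\tfrac12)-H_0\right]dm\le0 .$$

The integrand is nonnegative by concavity. So for almost every $m$ it vanishes, and $\Lambda_m$ is linear on $[0,1]$ with slope $H_0$.

The slope at $\kappa=0$ can also be computed directly. The ratio $F^\epsilon_m(\kappa)/(\epsilon\kappa)$ increases as either variable decreases, so the two limits may be interchanged. Taking $\kappa\to0$ and then $\epsilon\to0$, (S3) and Eq. (10) give the slope $(K/K_0)H_0$. Hence $K=K_0$, as claimed.

It remains to analyze the case $K=K_0$. We first show that the limit is then a free branching process. Let $f$ be supported before a cut and $g$ after it, and let $\xi$ be the influx that $X^f$ sends across the cut. The Markov property gives $R(f,g)=\langle H(\xi,g)\rangle-\langle L(\xi,g)\rangle$. Equation (10) and $R\le H$ give $\langle H(\xi,g)\rangle\le H(f,g)$. Thus

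$$\langle L(\xi,g)\rangle\le L(f,g). \tag{14}$$

Apply this with $f=\epsilon f_0$, the cut at $2$, and $g=1_{[2,5]}$. On $[2,5]$ we have $\xi\ge4x_0S$, where $x_0=k(5)/4$. By convexity of $L$ and Eq. (6), the left side of Eq. (14) is at least $\epsilon L(x_0g,g)$. The right side is $o(\epsilon)$ by (S3). So $L(x_0g,g)=0$, and after a translation the source $x_0f_0$ suffers no loss on $[0,3]$.

By (c), $X^{x_0f_0}$ is dominated by a sum of $j$ independent copies of $X^{x_0f_0/j}$. The means now agree, so the laws agree on $[0,3]$. For large $j$, Eq. (6) shows that each copy has mass above $1/4$ on $[0,2]$ with positive probability. Hence $X^{x_0f_0}([0,2])$ is unbounded.

Apply Eq. (14) again, with $f=x_0f_0$, the cut at $2$, and $g=g_0$. The right side is zero and $\inf_{[2,3]}\xi$ is unbounded, so $L(xg_0,g_0)=0$ for every $x$. By Eq. (7), monotonicity and continuity, $L$ vanishes identically. The domination in (c) is therefore an equality in law, which is the branching property.

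We next show that this branching limit has $a=2\beta$. The exponent $\Phi(f,g)=-\ln\langle e^{-X^f(g)}\rangle$ is now linear in $f$, say $\Phi(f,g)=\int fv_g$. Consider

$$\Psi(f,g)=\langle X^f(g)\rangle-\Phi(f,g)=\lim_{j\to\infty}j\,\big\langle\omega\big(X^{f/j}(g)\big)\big\rangle .$$

This is nonnegative, linear in $f$ and nondecreasing in $g$. It satisfies $\Psi(f,yg)\ge y^2\Psi(f,g)$ for $y\le1$, because $\omega(x)/x^2$ decreases. Equations (6) and (7) show that $X^{f_0}(f_0)$ is not deterministic, so $\Psi(f_0,f_0)>0$.

Take $f=g=1_{[0,3]}$ and blocks $B_i=[m_i,m_{i+1}]$ of length $1/n$. Define $Y_i$ by letting $e^{-Y_i}$ be the conditional mean of $e^{-X^f(g)}$ given the activity before $m_i$. Given that activity, $Y_{i+1}$ is a constant plus $X^f(g_i)$, where $g_i$ is supported on $B_i$ and equals there

$$g_i(s)=g(s)+\int_{t>m_{i+1}}k(t-s)\,v_g(t)\,dt .$$

The conditional mean of $Y_{i+1}-Y_i$ is thus $\Psi(\xi_i,g_i)$, where $\xi_i$ is the influx on $B_i$. Summing over the blocks,

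$$\Psi(f,g)=\sum_i\langle\Psi(\xi_i,g_i)\rangle . \tag{15}$$

Let $B_i$ and $B_{i+1}$ lie in $[1,2]$. The mean mass of $B_{i-1}$ is at least $C/n$, so $\langle\xi_i\rangle\ge Cn^\beta$ on $B_i$. Linearity and translation invariance give $\int_{B_{i+1}}v_g\ge\Phi(f_0,f_0)/n$, so also $g_i\ge Cn^\beta$ on $B_i$. By Eq. (7) and $a>\beta$, each of these $n-1$ terms of Eq. (15) is, for large $n$, at least

$$Cn^{\beta-a'}\,\Psi(f_0,Cn^{\beta-a}f_0)\ge C'n^{3\beta-a'-2a}.$$

Their sum is at least of order $n^{2\beta-a}$, while the left side of Eq. (15) is finite and independent of $n$. Hence $a\ge2\beta$, and Eq. (5) gives $a=2\beta$.

We can now assemble the theorem. Either $\theta=0$, or the limit is a branching process with $a=2\beta$. The formula $\delta=\beta(1-\beta/a)$ gives cases (I) and (II). For $\beta<1/3$, Eq. (5) excludes (I).

Since $\langle W_t\rangle\le N$, we have $R(xf_0,f_0)\le N\liminf(r/M_r)$ for all $x$. In a branching limit the left side is proportional to $x$, so $M_r/r\to0$. This excludes (II) for $\beta>1/2$. For $\beta=1/2$ in case (II), Eqs. (2) and (4) give, at $t\asymp M_r^2$,

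$$t^{1/4}P_S(t)\asymp(r/M_r)^{1/2}\to\infty .$$

This completes the proof.

In case (I), the density $M_r/r$ of a large cluster and the probability $u(1/M_r)$ of producing one both decay with exponent $(1-\beta)/2$. This is the time-reversal relation assumed in Ref. [3], obtained here as a consequence of scale invariance. The result also bears on the two-time behavior. The probability that the boundary is occupied at time $t$ lies between $\tau(t)/N$ and $\tau(t)$, so its time average decays as $t^{\beta-1}$ for all $\beta$. The change of this exponent at $\beta=1/2$, found by BK for $N=\infty$, is thus absent at finite $N$.

Finally we note the scope of the argument. It applies equally to any mixed Poisson offspring law of finite variance. We have not proved (S1)–(S3). In particular, the theorem says nothing about a modulation in $\ln t$ that persists forever, which would violate them, and BK do see oscillations over their range of times. For $1/3<\beta<1/2$, and for $\beta=1/2$ with a diverging slowly varying amplitude, we have not excluded case (II), although we do not expect it to occur. We have also represented the lifetime by a slot length, rather than by a blocking period started at each arrival.

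In summary, a scaling limit of the boundary-driven extinction transition admits only two survival exponents, whatever the finite occupancy $N$, the lifetime and the diffusion constant. There is no line of scale-invariant critical points along which $\delta$ varies. For normal diffusion, the varying exponents reported by BK must be finite-time effective values, unless the model has no scaling limit in the above sense. The only asymptotic pure power law compatible with such a limit is $P_S(t)\asymp t^{-1/6}$.

---

[1] O. Deloubrière and F. van Wijland, Phys. Rev. E **65**, 046104 (2002).

[2] A. C. Barato and H. Hinrichsen, Phys. Rev. Lett. **100**, 165701 (2008).

[3] A. C. Barato, J. A. Bonachela, C. E. Fiore, H. Hinrichsen and M. A. Muñoz, *Simplest nonequilibrium phase transition into an absorbing state*, arXiv:0901.0451.

[4] A. C. Barato and H. Hinrichsen, *Nonequilibrium phase transition in a spreading process on a timeline*, arXiv:0810.5491.

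[5] S. Burov and D. A. Kessler, *Non-Universal Extinction Transition for Boundary Active Site*, arXiv:1001.1094.

[6] T. Hutchcroft, *Critical long-range percolation II: Low effective dimension*, arXiv:2508.18808.

[7] M. F. Paulos, S. Rychkov, B. C. van Rees and B. Zan, *Conformal Invariance in the Long-Range Ising Model*, arXiv:1509.00008.

[8] E. Mossel and S. Roch, SIAM J. Comput. **39**, 2176 (2010).

[9] B. Simon, Commun. Math. Phys. **77**, 111 (1980).
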